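\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Packing Steiner Forests without an Extension Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a multigraph $G$ and a collection $\mathcal S=\{S_1,\ldots,S_t\}$ of vertex sets, an $\mathcal S$-forest is a forest of $G$ that has each $S_i$ inside one component. Zeng \cite{zeng}, repairing an argument of Lau \cite{lau-thesis}, proved that $G$ has $k$ edge-disjoint $\mathcal S$-forests whenever every $S_i$ is $32k$-edge-connected. That proof rests on a long Extension Theorem. We give a short direct induction, which also lowers $32k$ to $12k$. Apart from submodularity of cuts, the only result it uses is Nash-Williams' theorem on covering a graph by forests.
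\end{abstract}

\section{Introduction}

By the theorem of Tutte and Nash-Williams, every $2k$-edge-connected multigraph contains $k$ edge-disjoint spanning trees. Kriesell \cite{kriesell} conjectured the same for Steiner trees: if a vertex set $S$ is $2k$-edge-connected in $G$, meaning that no two of its vertices can be separated by deleting fewer than $2k$ edges, then $G$ has $k$ edge-disjoint trees containing $S$. Lau \cite{lau-trees,lau-thesis} obtained the first linear bounds, $26k$ and then $24k$. These were lowered to $6.5k$ by West and Wu \cite{westwu} and to $5k+4$ by DeVos, McDonald and Pivotto \cite{dmp}.

In the Steiner forest problem there are several sets $\mathcal S=\{S_1,\ldots,S_t\}$, and we pack \emph{$\mathcal S$-forests}, that is, forests that have each $S_i$ inside one component. Chekuri and Shepherd \cite{cs} showed that $2k$-edge-connectivity of each $S_i$ is enough in Eulerian graphs. For general graphs, Lau \cite{lau-forests,lau-thesis} stated the bounds $32k$ and $30k$. Zeng \cite{zeng} found a counterexample to the Extension Theorem in Lau's thesis, proved a corrected version, and deduced the bound $32k$ ($31k$ for $k\ge8$), with better bounds for small $t$, such as $9k$ for $t\le3$. Wu \cite{wu} announced in a 2011 talk abstract that the West--Wu result extends to forests, but we know of no written proof. We give a short proof of the theorem of Lau and Zeng, with a smaller constant.

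\begin{theorem}\label{thm:main}
Let $G$ be a multigraph, let $k\ge1$, and let $\mathcal S=\{S_1,\ldots,S_t\}$ be a collection of vertex sets, each $12k$-edge-connected in $G$. Then $G$ has $k$ edge-disjoint $\mathcal S$-forests.
\end{theorem}

Like Lau, we contract a set of vertices, pack forests by induction, and lift them back, maintaining that each class of the packing has two edges at every terminal. Two changes make the proof short. First, Lau and Zeng cut \emph{between} the sets $S_i$. The contracted vertex is then a non-terminal whose edges must still be controlled, and this is where the gap arose. We work inside one side of a minimum cut that \emph{splits} some $S_i$, and never impose a condition on a non-terminal. Second, we do not lift the packing to that whole side unless it has at most two terminals. If it has more, a degree count finds in it a set that can be connected $2k$ times by its own edges, and we contract only that set. As a result we need no Extension Theorem, no splitting-off theorem, and no analysis of the connectivity that survives the deletion of a vertex. Other borrowed ideas are credited where they are used.

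\section{Preliminaries}

Fix $k\ge1$. Graphs are finite and may have parallel edges, and loops are always discarded. For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$.

It is convenient to replace $\mathcal S$ by a set $D$ of pairs of distinct vertices, called \emph{demands}. A \emph{terminal} is a vertex that belongs to a demand. A vertex set is \emph{separating} if it contains exactly one vertex of some demand.

\begin{definition}
The pair $(G,D)$ is an \emph{instance} if $d(X)\ge12k$ for every separating set $X$. A separating set $X$ with $d(X)=12k$ is called \emph{tight}, and so is its cut $\delta(X)$.
\end{definition}

In particular, terminals have degree at least $12k$, and the complement of a tight set is tight.

\begin{definition}
A \emph{labeling} gives each edge one of the labels $1,\ldots,k$. A vertex is \emph{balanced} if every label appears on at least two of its edges. A labeling of an instance is \emph{good} if every terminal is balanced and, for every label $i$, the two vertices of each demand are joined by a path of edges labeled $i$.
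\end{definition}

Let $G/Z$ be obtained by contracting a vertex set $Z$ to one vertex. We drop the demands inside $Z$ and keep the images of the others. The result is an instance, since the preimage of a separating set is a separating set with the same cut. Terminals outside $Z$ remain terminals, and the new vertex is a terminal exactly when $Z$ is separating. The next lemma is our form of the gluing step in \cite{lau-thesis,zeng}.

\begin{lemma}\label{lem:glue}
A labeling of $G$ is good if it restricts to a good labeling of $G/Z$ and satisfies the following.
\begin{enumerate}
\item Every terminal in $Z$ is balanced.
\item For each label $i$, the edges labeled $i$ inside $Z$ connect to one another all terminals in $Z$ and all ends in $Z$ of edges of $\delta(Z)$ labeled $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Terminals outside $Z$ have the same edges as in $G/Z$, so they are balanced. A demand inside $Z$ is joined in label $i$ by condition 2. Any other demand is joined by a path of label $i$ in $G/Z$. If that path meets the contracted vertex, condition 2 completes it inside $Z$.
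\end{proof}

We also need an uncrossing fact that is standard in network design; see, for example, \cite{jain}.

\begin{lemma}\label{lem:uncross}
If $X$ and $Y$ are tight, then $X\cap Y$ or $X\setminus Y$ is tight.
\end{lemma}

\begin{proof}
Consider the array
\[
\begin{pmatrix} X\cap Y & X\setminus Y\\ Y\setminus X & V(G)\setminus(X\cup Y)\end{pmatrix}.
\]
The union of each row and of each column is separating, so each row and each column has a separating entry. Hence two diagonally opposite entries are separating. By submodularity, their cuts have total size at most $d(X)+d(Y)=24k$, so both are tight. One of them is in the top row.
\end{proof}

Our last tool comes from the following classical theorem.

\begin{theorem}[Nash-Williams \cite{nw}]\label{thm:nw}
If every nonempty vertex set $B$ of a multigraph spans at most $r(|B|-1)$ edges, then the edges can be partitioned into $r$ forests.
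\end{theorem}

The lemma below also follows from the hypergraph packing theorem of Frank, Kir\'aly and Kriesell \cite{fkk}. We include a proof, which uses a trimming argument going back to Lov\'asz \cite{lovasz}.

\begin{lemma}\label{lem:dense}
Let $r\ge1$ and $|A|\ge2$. Suppose a hypergraph on $A$ has at least $r(|A|-1)$ hyperedges, each of size $2$ or $3$, with repetitions allowed. Then there are a set $U\subseteq A$ with $|U|\ge2$ and $r$ disjoint families of hyperedges contained in $U$, each of which connects $U$.
\end{lemma}

\begin{proof}
Let $e(B)$ be the number of hyperedges contained in $B$. Take a minimal set $U$ with $|U|\ge2$ and $e(U)\ge r(|U|-1)$. Keep exactly $r(|U|-1)$ of the hyperedges contained in $U$. Then
\begin{equation}\label{eq:sparse}
e(B)\le r(|B|-1)\qquad\text{for all nonempty }B\subseteq U.
\end{equation}
Any hyperedge $\{a,b,c\}$ can be trimmed to $\{a,b\}$ or to $\{a,c\}$ without violating \eqref{eq:sparse}. Otherwise \eqref{eq:sparse} holds with equality for a set $B$ containing $a,b$ but not $c$, and for a set $B'$ containing $a,c$ but not $b$. Our hyperedge lies in $B\cup B'$ but in neither $B$ nor $B'$, so
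\[
e(B\cup B')+e(B\cap B')>e(B)+e(B')=r(|B\cup B'|-1)+r(|B\cap B'|-1).
\]
As $a\in B\cap B'$, this contradicts \eqref{eq:sparse}. Trim the triples one at a time and apply Theorem~\ref{thm:nw}. The $r$ forests have $r(|U|-1)$ edges in total, so each is a spanning tree of $U$. Their original hyperedges form the required families.
\end{proof}

\section{Statement and Proof of the Labeling Theorem}

\begin{theorem}[Labeling Theorem]\label{thm:label}
Every instance has a good labeling.
\end{theorem}

Assume that this fails, and choose a counterexample $(G,D)$ such that
\begin{enumerate}
\item the number of terminals is as small as possible, and
\item subject to this, $\Phi=\sum_{v\in V(G)}d(v)^3$ is as small as possible.
\end{enumerate}
We may assume that $G$ has no isolated vertex. By the first criterion, $G/Z$ has a good labeling whenever $Z$ contains at least two terminals.

The proof has three parts. Part 1 chooses a tight set $X$ and describes its non-terminals. Part 2 handles the case where the terminals of $X$ have many connections inside $X$. In Part 3 a degree count shows that otherwise $X$ has just two terminals, and we label its edges by hand.

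\subsection{Part 1: A minimal tight set}

\begin{lemma}\label{lem:tight}
Every edge lies in a tight cut, and some tight set has at least two vertices.
\end{lemma}

\begin{proof}
If an edge $e$ lies in no tight cut, then $(G-e,D)$ is an instance with smaller $\Phi$. It has a good labeling, and we may give $e$ any label, a contradiction. Next, $D\ne\emptyset$, since otherwise every labeling is good. If $G$ had only two vertices, it would consist of at least $12k$ parallel edges, and we could use each label twice. So $G$ has an edge and at least three vertices, and the larger side of a tight cut is the required set.
\end{proof}

Fix a set $X$ that is inclusion-minimal among the tight sets with at least two vertices. A tight proper subset of $X$ must be a single terminal, so Lemma~\ref{lem:uncross} gives:
\begin{equation}\label{eq:split}
\text{If a tight cut splits $X$ into two nonempty parts, then one part is a single terminal.}
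\end{equation}

The next lemma is a local version of Lau's reduction to independent non-terminals of degree $3$. The operation in the last paragraph of its proof appears in \cite{dmp}, where it is applied at a terminal to two edges chosen by Mader's splitting-off theorem. Here \eqref{eq:split} makes that theorem unnecessary.

\begin{lemma}\label{lem:cubic}
Every non-terminal $w\in X$ has degree $3$. Two or three of its edges stay inside $X$, and these go to distinct terminals.
\end{lemma}

\begin{proof}
Every edge at $w$ lies in a tight cut, so by \eqref{eq:split} all neighbors of $w$ in $X$ are terminals. The set $X\setminus\{w\}$ is separating, so $d(X\setminus\{w\})\ge d(X)$. Thus \emph{at least half of the edges at $w$ stay inside $X$.}

We claim that \emph{fewer than half of the edges at $w$ go to any one terminal $a$.} Otherwise, contracting $\{a,w\}$ creates a terminal of degree at most $d(a)$. This keeps the number of terminals and lowers $\Phi$, so $G/\{a,w\}$ has a good labeling. Match the edges at $w$ that do not go to $a$ with distinct edges $wa$, and copy their labels to their partners. Label any remaining edges $wa$ arbitrarily. Each label now appears at $a$ at least as often as at the contracted vertex, and $w$ is joined to $a$ in every label that appears at $w$. By Lemma~\ref{lem:glue} the labeling is good, a contradiction.

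These two facts show that $d(w)\ge3$ and that $w$ is adjacent to two distinct terminals $a,b\in X$. They also give the lemma if $d(w)=3$.

Suppose that $d(w)\ge4$. Form $G'$ by deleting one edge $wa$ and one edge $wb$ and adding a new non-terminal $w'$ with edges to $w$, $a$ and $b$. To see that $(G',D)$ is an instance, let $Y'$ be separating in $G'$ and put $Y=Y'\setminus\{w'\}$. If $\delta_G(Y)$ contains a deleted edge, then $\delta_{G'}(Y')$ contains a new edge. So $d_{G'}(Y')\ge d_G(Y)$ unless $\delta_G(Y)$ contains both deleted edges, in which case $d_{G'}(Y')\ge d_G(Y)-1$. In that case the cut has $w$ on one side and $a,b$ on the other, so $d_G(Y)>12k$ by \eqref{eq:split}. Thus $(G',D)$ is an instance. It has smaller $\Phi$, since $(d-1)^3+3^3<d^3$ for $d\ge4$, and so it has a good labeling. Contracting $ww'$ turns this into a good labeling of $G$, a contradiction.
\end{proof}

\subsection{Part 2: Constructing the labeling when $X$ is dense}

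Let $A$ be the set of terminals in $X$. Since $|X|\ge2$, Lemma~\ref{lem:cubic} gives $|A|\ge2$. Let $m_2$ be the number of edges with both ends in $A$, and let $m_3$ be the number of non-terminals in $X$ with three neighbors in $A$. As in \cite{fkk}, we view these $m_2+m_3$ objects as hyperedges on $A$.

\begin{lemma}\label{lem:few}
$m_2+m_3<2k(|A|-1)$.
\end{lemma}

\begin{proof}
Otherwise Lemma~\ref{lem:dense} with $r=2k$ gives a set $U\subseteq A$ and $2k$ families of hyperedges. Let $Z$ consist of $U$ and the non-terminals corresponding to the triples in these families. Replacing each triple by the three edges at its non-terminal gives $2k$ edge-disjoint connected subgraphs of $G[Z]$, each containing $U$.

As $|U|\ge2$, the instance $G/Z$ has a good labeling. Extend it by giving each label to two of the $2k$ subgraphs and labeling the other edges inside $Z$ arbitrarily. Then every vertex of $U$ is balanced, and every label connects $U$ inside $Z$. The non-terminals of $Z$ have all their neighbors in $U$, so every edge of $\delta(Z)$ has an end in $U$. By Lemma~\ref{lem:glue} the labeling is good, a contradiction.
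\end{proof}

\subsection{Part 3: Constructing the labeling when $X$ is sparse}

Let $C$ be the set of non-terminals in $X$ not counted by $m_3$. Each has two edges to $A$ and one \emph{outer} edge, which lies in $\delta(X)$. So $|C|\le12k$, and the other $12k-|C|$ edges of $\delta(X)$ have an end in $A$.

\begin{lemma}\label{lem:two}
$|A|=2$, $m_3=0$, and $|C|\ge12k-2m_2>8k$.
\end{lemma}

\begin{proof}
Summing the degrees of the terminals in $A$ gives
\begin{equation}\label{eq:count}
12k|A|\le 2m_2+3m_3+2|C|+(12k-|C|).
\end{equation}
Using $|C|\le12k$ and Lemma~\ref{lem:few}, we get $12k(|A|-2)\le2m_2+3m_3<6k(|A|-1)$, so $|A|<3$. Hence $|A|=2$ and $m_3=0$. Now \eqref{eq:count} reads $|C|\ge12k-2m_2$, and Lemma~\ref{lem:few} reads $m_2<2k$.
\end{proof}

The vertices of $C$ play the role of the crossing couples in \cite{lau-thesis,zeng}, and the count of missing labels below is taken from there.

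\begin{lemma}
$G$ has a good labeling.
\end{lemma}

\begin{proof}
Write $A=\{a,b\}$. The edges inside $X$ are $m_2$ parallel edges $ab$ and the edges $wa,wb$ for $w\in C$. Take a good labeling of $G/X$. For $w\in C$, let $\ell(w)$ be the label of its outer edge, and call a label \emph{missing} if it is not of this form. Since $X$ is separating, the contracted vertex is a terminal and hence is balanced. So each missing label appears at least twice among the $12k-|C|\le2m_2$ edges of $\delta(X)$ that are not outer edges. Therefore at most $m_2$ labels are missing. Label the edges inside $X$ in three steps.
\begin{enumerate}
\item Give each missing label its own edge $ab$. For every other label $i$, choose $w\in C$ with $\ell(w)=i$ and give the label $i$ to $wa$ and $wb$. This uses at most $k$ vertices of $C$.
\item For each of the $2k$ pairs $(s,i)$ with $s\in\{a,b\}$ and $1\le i\le k$, choose a vertex $w\in C$ not used so far; this is possible because $|C|\ge3k$. Give $ws$ the label $i$, and give the edge from $w$ to the other terminal the label $\ell(w)$.
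\item For each unused $w\in C$, give $wa$ and $wb$ the label $\ell(w)$. Label the remaining edges $ab$ arbitrarily.
\end{enumerate}
Step 1 joins $a$ to $b$ inside $X$ in every label, and step 2 gives each label a second edge at $a$ and at $b$. Every $w\in C$ is joined to $a$ or $b$ in the label of its outer edge. By Lemma~\ref{lem:glue} the labeling is good.
\end{proof}

This contradicts the choice of $(G,D)$ and proves Theorem~\ref{thm:label}.

\section{Steiner Forest Packing}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ consist of all pairs of distinct vertices that lie in a common $S_j$. Every separating set splits some $S_j$, so $(G,D)$ is an instance, and Theorem~\ref{thm:label} gives a good labeling. For $1\le i\le k$, let $F_i$ be a maximal forest on $V(G)$ among the edges labeled $i$. The forests $F_1,\ldots,F_k$ are edge-disjoint, and each has every $S_j$ inside one component.
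\end{proof}

\end{document}
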